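\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Yang--Mills heat flow limit]{Yang--Mills heat flow limit
of a hot non-Abelian plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider B\"odeker's Yang--Mills--Boltzmann system, without thermal
noise, on the three dimensional torus. For smooth data of any size, and
for sufficiently large collision frequency and Debye mass, the solution
is global and converges to a Yang--Mills connection. On the time scale
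of the color conductivity it converges to the Yang--Mills heat flow,
with an error inversely proportional to the collision frequency on
bounded intervals. The convergence is uniform for all time if the heat
flow tends to a local minimizer. The data need not be prepared. The
proof rests on a gauge covariant energy inequality which is uniform in
both parameters.
\end{abstract}
\maketitle

\section{Introduction and Formulation}

The long wave gauge fields of a hot non-Abelian plasma, together with
the color carried by its fast particles, are governed by the
Yang--Mills--Boltzmann system
\begin{equation}\label{ymb}
\begin{split}
&\partial_tw+v\cdot Dw+\gamma Lw=m\,v\cdot E,\\
&\partial_tE=D\times B-m\langle vw\rangle,\qquad
\partial_tA=-E,\qquad D\cdot E=m\langle w\rangle ,
\end{split}
\end{equation}
with initial data $(A_0,E_0,w_0)$. Here $t\ge0$,
$x\in\mathbb{T}^3=\mathbb{R}^3/\mathbb{Z}^3$, $v\in S^2$, and
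$\langle\cdot\rangle$ is the average over $S^2$. The color distribution
$w(t,x,v)$ and the components of the connection $A(t,x)$ take values in
the Lie algebra $\mathfrak g$ of a compact group of orthogonal matrices,
equipped with the Hilbert--Schmidt inner product. The system is written
in the temporal gauge, and
\[
D_i=\partial_i+[A_i,\cdot\,],\qquad
F_{ij}=\partial_iA_j-\partial_jA_i+[A_i,A_j]=\epsilon_{ijk}B_k,
\]
with repeated indices summed. The constant $m$ is the Debye mass,
$\gamma$ is the collision frequency, and the collision operator is
\begin{equation}\label{coll}
Lw(v)=w(v)-\frac4\pi\int_{S^2}
\frac{(v\cdot v')^2}{\sqrt{1-(v\cdot v')^2}}\,w(v')\,\frac{dv'}{4\pi}.
\end{equation}
For $\gamma=0$ these are the hard thermal loop equations \cite{BI,Na}.
The collision term was found by B\"odeker: up to normalization,
(\ref{ymb}) consists of equations (11) and (29) of \cite{Bo} with the
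thermal noise omitted.

The kernel in (\ref{coll}) is nonnegative, even in $v\cdot v'$, and has
average one. By the Funk--Hecke formula its eigenvalues on spherical
harmonics of degree $\ell\ge1$ lie in $(-1,1)$, vanish for odd $\ell$,
and tend to zero. Hence $L$ is self-adjoint, and for some
$\delta\in(0,1]$,
\begin{equation}\label{gap}
L1=0,\qquad Lv_i=v_i,\qquad
\delta\langle|w^\perp|^2\rangle\le\langle Lw\cdot w\rangle
\le2\langle|w^\perp|^2\rangle ,
\end{equation}
where $w^\perp=w-\langle w\rangle$ is the microscopic part of $w$.

Let $g$ be the gauge coupling and $T$ the temperature. If the unit of
length is $(g^2T)^{-1}$, the scale at which the gauge field is fully
nonlinear, then $m\sim1/g$ and $\gamma\sim\log(1/g)$. We therefore
consider the whole range
\[
m\ge\gamma\gg1
\]
and impose no other relation between the parameters. Introduce the
color conductivity and the diffusive time
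\[
\sigma=\frac{m^2}{3\gamma},\qquad \tau=\frac t\sigma .
\]
In terms of $W=mw$, the system becomes
\begin{equation}\label{scaled}
\begin{split}
&\frac3{m^2}\partial_\tau W+\frac1\gamma v\cdot DW+LW
=-3v\cdot\partial_\tau A,\\
&D\times B=\langle vW\rangle+\frac1\sigma\partial_\tau E,\qquad
\langle W\rangle=D\cdot E,\qquad E=-\frac1\sigma\partial_\tau A .
\end{split}
\end{equation}
Letting $m\to\infty$ formally gives the quasi-static system
\begin{equation}\label{static}
\frac1\gamma v\cdot DW+LW=-3v\cdot\partial_\tau A,\qquad
\langle W\rangle=0,\qquad D\times B=\langle vW\rangle .
\end{equation}
If also $\gamma\to\infty$, then $W=-3v\cdot\partial_\tau A$, and we
arrive at the Yang--Mills heat flow
\begin{equation}\label{heat}
\partial_\tau A=-Z(A),\qquad Z(A)\equiv D\times B .
\end{equation}
This is the $L^2$ gradient flow of $\YM(A)=\frac12\int|B|^2dx$. Its
equilibria are the Yang--Mills connections. Equations (\ref{static}) and
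(\ref{heat}) are the noiseless forms of the effective Theories 2 and 3
of \cite{AY}.

We now fix the norms. The $L^2$ inner product and norm on
$\mathbb{T}^3$, or on $\mathbb{T}^3\times S^2$ with normalized measure,
are $(\cdot,\cdot)$ and $\|\cdot\|$. Ordinary Sobolev norms in $x$ are
written $\|\cdot\|_{H^k}$. If $D^lX$ is the tensor of all covariant
derivatives of $X$ of order $l$, we put
\[
(X,X')_k=\sum_{l\le k}(D^lX,D^lX'),\qquad \|X\|_k^2=(X,X)_k .
\]
No derivative in $v$ is ever taken. We regard $w$ as a function of
$(t,x)$ with values in $L^2(S^2;\mathfrak g)$, and smoothness is meant
in this sense. We abbreviate $U=(E,w)$ and $Z=Z(A)$.

\medskip
\textbf{Definition 1 (Instant Energy)} \textit{For $N\ge3$,}
\[
\cE_N=\|U\|_N^2+\|Z\|_{N-1}^2
+\frac1{m^2}\big\{\|U\|_{N+1}^2+\|Z\|_N^2\big\}.
\]

\textbf{Definition 2 (Dissipation Rate)} \textit{For $N\ge3$,}
\[
\cD_N=\|w\|_N^2+\frac1{m^2}\|w\|_{N+1}^2
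+\|E\|_{N-1}^2+\frac1m\|E\|_N^2+\frac1{m^2}\|Z\|_{N-1}^2 .
\]

Both quantities are gauge invariant. They contain $Z$ instead of $B$,
so they vanish at every equilibrium $(A,0,0)$, flat or not. The highest
derivatives of $E$ and $Z$ are absent from $\cD_N$, since short waves
are only weakly damped by the plasma.

\section{Main Results}

We call the data \textit{admissible} for $(N,M)$ if they are smooth,
satisfy the Gauss law $D\cdot E_0=m\langle w_0\rangle$, and obey
\[
\|A_0\|_{H^{N+2}}+\|E_0\|_{H^{N+1}}+\|w_0\|_{H^{N+1}}\le M .
\]
In this section the positive constants $\gamma_0,c,C,\beta$ depend only
on $N$, $M$ and the group. Our first result gives global solutions and
an energy inequality which is uniform in $m$ and $\gamma$.

\begin{thm}\label{global}
Let $N\ge3$ and let $M>0$ be arbitrary. There is $\gamma_0$ such that for
$m\ge\gamma\ge\gamma_0$ and admissible data, (\ref{ymb}) has a unique
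global smooth solution. There is a functional $\cF_N(t)$ with
\begin{equation}\label{main}
c\,\cE_N\le\cF_N-\YM(A)\le C\cE_N,\qquad
\frac d{dt}\cF_N+c\gamma\cD_N\le0 .
\end{equation}
Moreover,
\begin{equation}\label{bound}
\sup_{t\ge0}\big\{\|B\|_N^2+\cE_N\big\}
+\gamma\int_0^\infty\cD_N\,dt\le C .
\end{equation}
\end{thm}

In the next three theorems $N\ge8$, the data are admissible, and
$m\ge\gamma\ge\gamma_0$, with $\gamma_0$ enlarged if necessary. We first
determine the large time behavior.

\begin{thm}\label{long}
We have $\sup_t\|A(t)\|_{H^2}\le C$. There is a Yang--Mills connection
$A_\infty\in H^2$ such that
\[
\|A(t)-A_\infty\|_{H^2}+\cE_3(t)^{1/2}=O(t^{-\beta})
\qquad\text{as }t\to\infty .
\]
The constant implied in the last estimate may depend on the solution.
\end{thm}

The central result is the validity of the diffusive limit.

\begin{thm}\label{limit}
Let $\bar A(\tau)$ be the solution of (\ref{heat}) with $\bar A(0)=A_0$.
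Then
\begin{equation}\label{rate}
\|A(\sigma\tau)-\bar A(\tau)\|\le\frac{Ce^{C\tau}}\gamma
\qquad\text{for all }\tau\ge0 .
\end{equation}
Suppose in addition that $A_0$ is fixed and that
$\bar A_\infty=\lim_{\tau\to\infty}\bar A(\tau)$ is a local minimizer of
$\YM$ in $H^1$, for instance a flat connection. Then
\begin{equation}\label{uniform}
\sup_{\tau\ge0}\|A(\sigma\tau)-\bar A(\tau)\|_{H^1}\longrightarrow0
\qquad\text{as }\gamma\to\infty,
\end{equation}
uniformly over $m\ge\gamma$ and over admissible $E_0,w_0$.
\end{thm}

The same bounds give the intermediate system.

\begin{thm}\label{middle}
Fix $\gamma\ge\gamma_0$ and $A_0$, and let $m\to\infty$. Along a
subsequence, $A(\sigma\tau)$ converges in $C_{loc}([0,\infty);H^1)$ and
$mw(\sigma\tau)$ converges weakly in $L^2(0,\infty;H^2)$. The limit is a
global solution of (\ref{static}) with initial connection $A_0$.
\end{thm}

We remark that $E_0$ and $w_0$ may be of order one, whereas the formal
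limit predicts sizes $1/\sigma$ and $1/m$. Thus initial layers and fast
plasma oscillations are allowed. No nondegeneracy is required of any
Yang--Mills connection. On the other hand, we treat only the
deterministic equations. The limit with thermal noise, and large data
with $\gamma<\gamma_0$, are not addressed here.

The reduction of (\ref{ymb}) to (\ref{heat}), with noise added to both,
was proposed in \cite{Bo} in order to estimate the rate of electroweak
baryon number violation. It was developed further in
\cite{ASY1,ASY2,AY}; see \cite{LM} for a review. These derivations are
formal. Arnold, Son and Yaffe \cite{ASY1,ASY2} observed that dropping
$v\cdot DW$ is not justified on the kernel of $L$, and argued that this
does not affect the transverse dynamics. Estimate (\ref{rate}) controls
the entire connection, with no change of gauge. To our knowledge neither
of the limits (\ref{static}) and (\ref{heat}) has been justified before
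for a non-Abelian group, even for small data or short times.

Without particles, large solutions of the Yang--Mills equations were
constructed by Eardley and Moncrief \cite{EM}, and the collisionless
Yang--Mills--Vlasov system was studied in \cite{CN}. R\aa de \cite{Ra}
proved that (\ref{heat}) is globally solvable and convergent in three
dimensions. The closest kinetic results concern the Abelian
Vlasov--Maxwell--Boltzmann system. Guo \cite{Guo1} constructed global
smooth solutions near a Maxwellian. Jang \cite{Ja}, building on
\cite{Guo2}, justified the diffusive expansion for all time. See
\cite{AS,JL,LXZ} for other fluid limits, and \cite{DS} for the loss of
derivatives in the field dissipation. In Section 4 we use the technique
of \cite{Guo2,Ja}: the macroscopic equations and an integration by parts
in time transfer dissipation from the microscopic part to the density
and to the fields.

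Three difficulties are specific to our problem. First, $B$ is large and
need not decay. Commuting $D^s$ with the field equations produces terms
which are quadratic in the perturbation and contain undamped
derivatives. We avoid them by using powers of the Jacobi operator $P$ of
the Yang--Mills functional \cite{BL}. We extend $P$ to functions of $v$
in such a way that the large coupling terms cancel exactly. Second, when
$m\gg\gamma$, the cubic terms containing $E$ and two factors of $Z$ are
larger than the dissipation. We remove their oscillating part by a
correction to the energy, and absorb the rest with rapidly decreasing
weights. Third, the solution may pass near several critical levels of
$\YM$. We use the method of Simon \cite{Si} with a modified energy, as
Haraux and Jendoubi \cite{HJ} did for damped waves. The lost derivatives
are recovered by interpolation, in the spirit of \cite{SG}.

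Section 3 contains the covariant calculus, and Section 4 the macroscopic
estimates. Theorem \ref{global} is proved in Section 5, Theorem
\ref{long} in Section 6, and Theorems \ref{limit} and \ref{middle} in
Section 7.

\section{Covariant Calculus}

Put $\Delta=-D_iD_i$. For a smooth connection with $\partial_tA=-E$,
\begin{equation}\label{comm}
\begin{gathered}
{}[D_i,D_j]X=[F_{ij},X],\qquad[\partial_t,D_i]X=-[E_i,X],\\
\partial_tB=-D\times E,\qquad D\cdot B=D\cdot Z=0 .
\end{gathered}
\end{equation}
Kato's inequality $|\nabla|X||\le|DX|$ gives
\begin{equation}\label{sob}
\|X\|_{L^6}\le C\|X\|_1,\qquad\|X\|_{L^\infty}\le C\|X\|_2,
\end{equation}
with constants independent of $A$. By H\"older's inequality with
exponents $(\infty,2)$ or $(4,4)$, it follows that
\begin{equation}\label{prod}
\big\||D^iX|\,|D^lX'|\big\|\le C\|X\|_N\|X'\|_k
\qquad\text{if } i+l\le k\le N,\ N\ge2 .
\end{equation}
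Expanding $\partial_i=D_i-[A_i,\cdot\,]$ and using (\ref{sob}), we also
have
\begin{equation}\label{ordinary}
\|X\|_{H^k}\le C(1+\|A\|_{H^1})^k\|X\|_k,\qquad k=1,2 .
\end{equation}

We say that an expression is \textit{of type} $(X_1,X_2,X_3;n)$ if it is
a finite sum of integrals
\[
\int_{\mathbb{T}^3}\Theta\big(D^{i_1}X_1,D^{i_2}X_2,D^{i_3}X_3,
D^{l_1}B,\dots,D^{l_p}B\big)\,dx,\qquad
\sum i_r+\sum l_r+2p\le n .
\]
Here $p\ge0$, and $\Theta$ is a bounded multilinear form which is
invariant under the adjoint action and independent of $x,t,m,\gamma$.
The invariance allows us to integrate covariant derivatives by parts.
Below, $C(\cdot)$ denotes a nondecreasing function which is independent
of the solution and of $m,\gamma$.

\begin{lem}\label{tri}
Let $T$ be of type $(X_1,X_2,X_3;n)$.

\textup{(i)} If $a\ge1$ and $n\le\min\{2a,3a-2\}$, then
$|T|\le C(\|B\|_a)\prod_r\|X_r\|_a$.

\textup{(ii)} If $a\ge2$ and $n\le2a+1$, then
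\[
|T|\le C(\|B\|_a)\sum_r\|X_r\|_{a+1}\prod_{r'\ne r}\|X_{r'}\|_a .
\]

\textup{(iii)} If $s\ge1$ and $T$ is of type $(X,X,B;2s-2)$, then
\[
|T|\le\tfrac12\|D^sX\|^2+C(\|B\|_{s-1})\|X\|_{s-1}^2 .
\]
\end{lem}

\begin{proof}
If an integrand contains at most $2b$ derivatives, we may integrate by
parts until no factor carries more than $b$ of them.

Consider first a term with $p=0$. In case (i) take $b=a$. The three
numbers $a-i_r$ are nonnegative and their sum is at least two. So one of
them is at least two, or two of them are at least one. We apply
(\ref{sob}) and H\"older's inequality with exponents $(\infty,2,2)$ or
$(4,4,2)$. In case (ii) take $b=a+1$. At most one factor carries $a+1$
derivatives. We measure a factor with the most derivatives in
$\|\cdot\|_{a+1}$ and the others in $\|\cdot\|_a$. At least
$3a+1-n\ge2$ derivatives are to spare, and the same argument applies.

If $p\ge1$, then in both cases $a\ge2$ and there are at most $2a-1$
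derivatives. Take $b=a$. If at most two factors carry more than $a-2$
derivatives, we put them in $L^2$ and the others in $L^\infty$.
Otherwise $3a-3\le2a-1$, so that $a=2$ and three factors carry one
derivative each. We put these in $L^3$ and the others in $L^\infty$.
This proves (i) and (ii).

For $s\ge3$, (iii) follows from (i) with $a=s-1$. For $s=2$, taking
$b=1$ gives $|T|\le C(\|B\|_1)\|X\|_1\|X\|_2$. For $s=1$,
\[
|T|\le C\|B\|\,\|X\|_{L^4}^2\le C\|B\|\,\|X\|^{1/2}\|X\|_1^{3/2}.
\]
Young's inequality completes the last two cases.
\end{proof}

On $\mathfrak g$-valued vector fields define
\[
(KX)_i=[F_{ji},X_j]=\epsilon_{ijk}[X_j,B_k],\qquad PX=\Delta X+2KX .
\]
On $\mathfrak g$-valued functions of $(x,v)$ define
\[
Pw=\Delta w+6\,v\cdot K\langle vw\rangle .
\]
Both operators $P$ are symmetric. Since
$\langle v_iv_j\rangle=\frac13\delta_{ij}$ and $L^{1/2}v_i=v_i$,
\begin{equation}\label{intertwine}
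P(v\cdot X)=v\cdot PX,\qquad PL^{1/2}=L^{1/2}P .
\end{equation}

\begin{lem}\label{jacobi}
We have
\begin{equation}\label{Zeq}
\partial_tZ=-PE-D(D\cdot E),\qquad
D\cdot PX=\Delta(D\cdot X)+[Z_i,X_i].
\end{equation}
For $s\ge1$, and for $X$ a vector field or a function of $(x,v)$,
\begin{align}
\big|(P^sX,X)-\|D^sX\|^2\big|
&\le\tfrac12\|D^sX\|^2+C(\|B\|_{s-1})\|X\|_{s-1}^2,\label{garding}\\
\|B\|_s&\le C(\|B\|_{s-1})\,(1+\|Z\|_{s-1}).\label{elliptic}
\end{align}
\end{lem}

\begin{proof}
By (\ref{comm}),
\[
\partial_tZ=-D\times D\times E-KE,\qquad
D\times D\times E=D(D\cdot E)+\Delta E+KE .
\]
This gives the first identity. Since $D_jF_{ij}=Z_i$, we also have
\begin{align*}
D\cdot\Delta X&=\Delta(D\cdot X)-2[F_{ij},D_jX_i]-[Z_i,X_i],\\
D\cdot KX&=[F_{ij},D_jX_i]+[Z_i,X_i],
\end{align*}
which give the second.

Each use of $K$, and each exchange of two derivatives, replaces two
derivatives by one factor of $B$. Hence $(P^sX,X)-\|D^sX\|^2$ is of type
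$(X,X,B;2s-2)$. Likewise
\[
\|D^{s-1}(D\times B)\|^2+\|D^{s-1}(D\cdot B)\|^2-\|D^sB\|^2,
\]
which would vanish if the derivatives commuted, is of type
$(B,B,B;2s-2)$. Both inequalities now follow from Lemma \ref{tri}(iii).
\end{proof}

\section{Macroscopic Estimates}

In this section and in Lemma \ref{energy} we fix $N\ge3$ and consider a
smooth solution on a time interval on which
\begin{equation}\label{hyp}
\|B\|_N+\cE_N^{1/2}\le R .
\end{equation}
The number $R$ need not be small. We assume that $m\ge\gamma\ge1$ and
that $m$ is large in terms of $R$. Constants $c,C$ written without an
argument may depend on $R$, but never on $m$, $\gamma$ or $t$.

Set $\rho=\langle w\rangle$, $J=\langle vw\rangle$ and
$\Pi=\langle(v\otimes v-\frac13I)w\rangle$. The moments $J$ and $\Pi$
depend only on $w^\perp$, and $\|J\|_k\le\|w^\perp\|_k$. By (\ref{gap}),
the first two moments of the kinetic equation are
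\begin{equation}\label{macro}
\partial_t\rho+D\cdot J=0,\qquad
\frac m3E=\partial_tJ+\gamma J+D\cdot\langle v\otimes v\,w\rangle ,
\end{equation}
where $D\cdot\langle v\otimes v\,w\rangle=\frac13D\rho+D\cdot\Pi$. We
single out the following part of the dissipation:
\[
\cD_N^*=\|w^\perp\|_N^2+\frac1{m^2}\|w^\perp\|_{N+1}^2
+\frac1{m^2}\|Z\|_{N-1}^2 .
\]

\begin{lem}\label{field}
For $0\le k\le N-1$,
\begin{equation}\label{Zest}
-\frac2{m^2}\frac d{dt}(E,Z)_k+\frac1{m^2}\|Z\|_k^2
\le\|w^\perp\|_k^2+\frac Cm\cD_N .
\end{equation}
Furthermore, there is a functional $\cG$ such that
\begin{equation}\label{Gest}
|\cG|\le\frac Cm\cE_N,\qquad-\frac{d\cG}{dt}+c\,\cD_N\le C\cD_N^* .
\end{equation}
\end{lem}

\begin{proof}
By (\ref{comm}) and (\ref{prod}), for $k\le N$,
\begin{equation}\label{leibniz}
\Big|\frac d{dt}(X,X')_k-(\partial_tX,X')_k-(X,\partial_tX')_k\Big|
\le C\|E\|_N\|X\|_k\|X'\|_k .
\end{equation}

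We begin with $Z$. Let $k\le N-1$. From (\ref{Zeq}), one integration by
parts and (\ref{prod}), we get $|(E,\partial_tZ)_k|\le C\|E\|_N^2$. Since
$\partial_tE=Z-mJ$ and $\|Z\|_k\le R$,
\[
\frac d{dt}(E,Z)_k\ge\frac12\|Z\|_k^2-\frac{m^2}2\|J\|_k^2-C\|E\|_N^2 .
\]
As $\|E\|_N^2\le m\cD_N$, this proves (\ref{Zest}).

Next we estimate the density. The Gauss law and (\ref{macro}) give
\[
\partial_t(D\cdot J)=\frac{m^2}3\rho+\frac13\Delta\rho
-D\cdot D\cdot\Pi-\gamma D\cdot J-[E_i,J_i].
\]
Let $k\le N$. Commuting derivatives and using (\ref{prod}), we have
$(\Delta\rho,\rho)_k\ge\|D\rho\|_k^2-C\|\rho\|_k^2$. We integrate by
parts once in the term containing $\Pi$ and use $\gamma\le m$ to obtain
\begin{equation}\label{rhoest}
\begin{split}
\frac d{dt}(D\cdot J,\rho)_k
&\ge\Big(\frac{m^2}3-C\Big)\|\rho\|_k^2+\frac13\|D\rho\|_k^2\\
&\quad-C\|w^\perp\|_{k+1}
\big\{\|\rho\|_{k+1}+m\|\rho\|_k+\|w^\perp\|_{k+1}\big\}\\
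&\ge c\|\rho\|_{k+1}^2-C\|w^\perp\|_{k+1}^2 .
\end{split}
\end{equation}

Finally we estimate $E$. By (\ref{macro}) and (\ref{leibniz}), for
$k\le N$,
\[
\frac d{dt}(J,E)_k\ge\frac m3\|E\|_k^2
-C\big\{m\|J\|_k+\|w\|_{k+1}\big\}\|E\|_k-m\|J\|_k^2+(J,Z)_k .
\]
Hence
\begin{equation}\label{Eest}
\frac1m\frac d{dt}(J,E)_k\ge\frac16\|E\|_k^2
-C\Big\{\|J\|_k^2+\frac1{m^2}\|w\|_{k+1}^2+\frac1m|(J,Z)_k|\Big\}.
\end{equation}
For $k=N-1$ the last bracket is at most $C(\cD_N^*+m^{-1}\cD_N)$. For
$k=N$, an integration by parts gives
$|(J,Z)_N|\le C\|J\|_{N+1}\|Z\|_{N-1}$, so the bracket divided by $m$
has the same bound.

Define
\[
\cG=(D\cdot J,\rho)_{N-1}+\frac1{m^2}(D\cdot J,\rho)_N
+\frac1m(J,E)_{N-1}+\frac1{m^2}(J,E)_N .
\]
The bound on $|\cG|$ follows from $\rho=m^{-1}D\cdot E$. By
(\ref{rhoest}) and (\ref{Eest}),
\[
\frac{d\cG}{dt}\ge c\,\cD_N-C\cD_N^*-\frac Cm\cD_N ,
\]
and the last term is absorbed for large $m$.
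\end{proof}

\section{Uniform Energy Estimate}

The physical energy $\cH_0=\YM(A)+\frac12\|U\|^2$ satisfies
\begin{equation}\label{basic}
\frac{d\cH_0}{dt}=-\gamma(Lw,w)\le-\delta\gamma\|w^\perp\|^2 .
\end{equation}
For $s\ge1$ we define the higher energies
\[
\cH_s=\frac12\big\{(P^sE,E)+(P^{s-1}Z,Z)+(P^sw,w)\big\}.
\]
In the next lemma it is essential that the coefficient of $\gamma$ on
the right does not depend on $R$.

\begin{lem}\label{energy}
Assume (\ref{hyp}). For $1\le s\le N$ there is a functional $\cT_s$ with
$|\cT_s|\le Cm^{-1}\cE_N$ such that
\begin{equation}\label{level}
\begin{split}
&\frac d{dt}(\cH_s-\cT_s)+\frac{\delta\gamma}2\|D^sw^\perp\|^2\\
&\quad\le\gamma\,C(\|B\|_{s-1})(1+\|Z\|_{s-1})
\Big\{\|w^\perp\|_{s-1}^2+\frac1{m^2}\|Z\|_{s-1}^2\Big\}+C\cD_N .
\end{split}
\end{equation}
At the top order,
\begin{equation}\label{top}
\frac1{m^2}\Big\{\frac{d\cH_{N+1}}{dt}
+\frac{\delta\gamma}2\|D^{N+1}w^\perp\|^2\Big\}\le C\cD_N .
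\end{equation}
\end{lem}

\begin{proof}
We differentiate $\cH_s$ using (\ref{ymb}) and (\ref{Zeq}). The terms
$(P^sE,Z)$ and $-(P^{s-1}Z,PE)$ cancel by symmetry. The terms
$-m(P^sE,J)$ and $m(P^sw,v\cdot E)$ cancel by (\ref{intertwine}). Since
$v\cdot D$ is skew-symmetric, we are left with
\[
\frac{d\cH_s}{dt}+\gamma(P^sLw,w)=I_s+II_s+III_s,
\]
where
\begin{align*}
I_s&=-\tfrac12\big([P^s,v\cdot D]w,w\big),\\
II_s&=\tfrac12\big([\partial_t,P^s]E,E\big)
+\tfrac12\big([\partial_t,P^s]w,w\big),\\
III_s&=\tfrac12\big([\partial_t,P^{s-1}]Z,Z\big)
+\big(D\cdot P^{s-1}Z,D\cdot E\big).
\end{align*}
Applying (\ref{garding}) to $L^{1/2}w$, we find
\begin{equation}\label{coercive}
(P^sLw,w)\ge\frac\delta2\|D^sw^\perp\|^2
-C(\|B\|_{s-1})\|w^\perp\|_{s-1}^2 .
\end{equation}

Every term of $[P^s,v\cdot D]$ contains a factor of $B$, so $I_s$ is of
type $(w,w,B;2s-1)$. By (\ref{comm}), a commutator with $\partial_t$
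either replaces one $D$ by $E$ or replaces one $B$ by $DE$. Thus $II_s$
is of type $(E,U,U;2s-1)$. From (\ref{Zeq}) and $D\cdot Z=0$,
\[
D\cdot P^{s-1}Z=\sum_{l=0}^{s-2}\Delta^l\big[Z_i,(P^{s-2-l}Z)_i\big].
\]
Therefore $III_1=0$, and $III_s$ is of type $(E,Z,Z;2s-3)$ for $s\ge2$.

\medskip
\textbf{Step One}: \textit{The top order.}
By (\ref{hyp}) and (\ref{elliptic}),
\begin{equation}\label{crude}
\|U\|_{N+1}+\|Z\|_N+\|B\|_{N+1}\le Cm .
\end{equation}
We use Lemma \ref{tri}(ii), with $a=N$ for the first two terms and
$a=N-1$ for the third:
\begin{align*}
|I_{N+1}|&\le C\big\{\|w\|_{N+1}\|w\|_N+m\|w\|_N^2\big\},\\
|II_{N+1}|&\le Cm\|U\|_N^2,\\
|III_{N+1}|&\le C\big\{\|E\|_N\|Z\|_{N-1}^2
+m\|E\|_{N-1}\|Z\|_{N-1}\big\}.
\end{align*}
Each right hand side is at most $Cm^2\cD_N$, and so is
$\gamma\|w^\perp\|_N^2$. Together with (\ref{coercive}), this proves
(\ref{top}).

\medskip
\textbf{Step Two}: \textit{The orders $s\le N$.}
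Lemma \ref{tri}(i) with $a=N$ and Lemma \ref{tri}(ii) with $a=N-1$ give
\[
|I_s|+|II_s|\le C\|w\|_N^2+C\|U\|_N\|U\|_{N-1}^2\le C\cD_N .
\]
This settles $s=1$, with $\cT_1=0$.

For $s\ge2$ write $III_s=T_s(E)$, where $T_s(X)$ is linear in $X$ and of
type $(X,Z,Z;2s-3)$. By Lemma \ref{tri}(i) with $a=s-1$,
\begin{equation}\label{Ts}
|T_s(X)|\le C(\|B\|_{s-1})\|X\|_{s-1}\|Z\|_{s-1}^2 .
\end{equation}
We substitute for $E$ from (\ref{macro}):
\[
III_s=\frac{3\gamma}mT_s(J)
+\frac3mT_s\big(D\cdot\langle v\otimes v\,w\rangle\big)
+\frac3mT_s(\partial_tJ).
\]
By (\ref{Ts}) the first term is bounded by the term with the factor
$\gamma$ on the right of (\ref{level}). The second is at most
$Cm^{-1}\|w\|_N\|Z\|_{N-1}\le C\cD_N$.

For the third term put $\cT_s=\frac3mT_s(J)$. It has the stated bound by
(\ref{Ts}). We claim that
\[
\frac d{dt}T_s(J)-T_s(\partial_tJ)\quad\text{is of type }(J,E,Z;2s-1).
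\]
Indeed, if $\partial_t$ falls on $Z$, we use (\ref{Zeq}), which replaces
$Z$ by $E$ and raises the count $n$ by two. If it falls on $D$ or $B$, it
produces a factor $E$ and lowers the count by one. We then write one of
the two factors $Z$ as $D\times B$, which raises the count by three.
This proves the claim. By Lemma \ref{tri}(ii) with $a=N-1$ and
(\ref{crude}), an expression of this type is bounded by
\[
C\|J\|_N\big\{\|E\|_N\|Z\|_{N-1}+m\|E\|_{N-1}\big\}\le Cm\cD_N .
\]
Thus $\frac3mT_s(\partial_tJ)=\frac d{dt}\cT_s+O(\cD_N)$, and
(\ref{level}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Regard $B$ as an independent unknown satisfying
$\partial_tB=-D\times E$. The evolution equations for $(A,E,B,w)$ then
form a semilinear symmetric hyperbolic system with a bilinear
nonlinearity. Since $H^2$ is an algebra, Duhamel's formula gives a unique
local solution. By the usual tame product estimate, it is smooth and can
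be continued as long as its $H^2$ norm is bounded. The relation between
$B$ and $A$ is preserved by (\ref{comm}). The Gauss law is preserved
because $\partial_t(D\cdot E-m\rho)=D\cdot Z=0$.

Put $e_0=\|U\|^2$ and $e_s=\|D^sU\|^2+\|D^{s-1}Z\|^2$. For weights
$1=\kappa_0\ge\kappa_1\ge\dots\ge\kappa_N>0$, let
\[
\cW=\sum_{s=0}^N\kappa_se_s+\frac{e_{N+1}}{m^2},
\qquad\text{so that}\qquad\frac{\kappa_N}2\cE_N\le\cW\le\cE_N .
\]
Choose $\Lambda=\Lambda(N,M)$ with $\YM(A_0)+\cE_N(0)\le\Lambda/16$ for
all admissible data. We work on an interval on which
\begin{equation}\label{boot}
\YM(A)+\cW\le\Lambda .
\end{equation}

We choose the weights in turn. By (\ref{boot}),
$\|Z\|_{s-1}^2\le\Lambda/\kappa_s$ for $1\le s\le N$. By
(\ref{elliptic}), $\|B\|_{s-1}$ is then bounded in terms of $\Lambda$
and $\kappa_1,\dots,\kappa_{s-1}$ only. So there is $C_s\ge1$, depending
only on these numbers, which bounds the constants $C(\cdot)$ in
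(\ref{garding}) and (\ref{level}) at all orders up to $s$. With
$\mu=\delta/(4N)$, we take $\kappa_s$ so small that
\begin{equation}\label{weights}
\sqrt{\kappa_s}\,C_s(1+\sqrt\Lambda)\le\frac{\mu\,\kappa_{s-1}}{32N}.
\end{equation}
The weights now depend only on $N$, $M$ and the group. So does a number
$R$ for which (\ref{boot}) implies (\ref{hyp}).

For a small $\eta>0$ define
\begin{align*}
\cF_N=\cH_0&+\sum_{s=1}^N\kappa_s(\cH_s-\cT_s)+\frac{\cH_{N+1}}{m^2}\\
&-\frac{2\mu\gamma}{m^2}\sum_{k=0}^{N-1}\kappa_k(E,Z)_k-\eta\gamma\cG .
\end{align*}
By (\ref{garding}),
$|\cH_s-\frac12e_s|\le\frac14e_s+C_s\sum_{l<s}e_l$ for $1\le s\le N$.
The same holds for $s=N+1$ with a constant depending on $R$. Using
(\ref{weights}), (\ref{Gest}) and $\gamma\le m$, we get
\[
\Big|\cF_N-\YM(A)-\frac12\cW\Big|
\le\Big(\frac14+\frac1{32}+\frac Cm+C\eta\Big)\cW .
\]
Hence, for small $\eta$ and large $m$,
\begin{equation}\label{equiv}
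\tfrac18\cW\le\cF_N-\YM(A)\le\cW .
\end{equation}

To estimate the derivative of $\cF_N$, set
\[
\cS=\sum_{s=0}^N\kappa_s\|D^sw^\perp\|^2
+\frac1{m^2}\sum_{k=0}^{N-1}\kappa_k\|Z\|_k^2 .
\]
We add (\ref{basic}), (\ref{top}), $\kappa_s$ times (\ref{level}), and
$\mu\gamma\kappa_k$ times (\ref{Zest}). Since
\[
\mu\sum_{k=0}^{N-1}\kappa_k\|w^\perp\|_k^2
\le\frac\delta4\sum_{s=0}^N\kappa_s\|D^sw^\perp\|^2,
\]
at least $\mu\gamma\cS$ remains on the left. The bracket in
(\ref{level}) is at most $\cS/\kappa_{s-1}$. So by (\ref{weights}), the
terms with the factor $\gamma$ on the right of (\ref{level}) contribute
at most
\[
\gamma\sum_{s=1}^N\kappa_sC_s\Big(1+\sqrt{\Lambda/\kappa_s}\Big)
\frac{\cS}{\kappa_{s-1}}\le\frac{\mu\gamma}{32}\cS .
\]
Also $\cS+m^{-2}\|D^{N+1}w^\perp\|^2\ge c\,\cD_N^*$. Adding $\eta\gamma$
times (\ref{Gest}), we obtain
\[
\frac{d\cF_N}{dt}+(c-C\eta)\gamma\cD_N^*+c\eta\gamma\cD_N\le C\cD_N .
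\]
We first fix $\eta$ small, and then $\gamma_0$ large. This gives
(\ref{main}) on the interval under consideration.

By (\ref{equiv}), $\YM(A)+\cW\le8\cF_N(0)\le\Lambda/2$ there. By
continuity, (\ref{boot}) and (\ref{main}) hold throughout the interval
of existence, and so does (\ref{bound}). Finally, (\ref{ordinary}) gives
$\|\partial_tA\|_{H^1}\le C(1+\|A\|_{H^1})$, so $\|A\|_{H^1}$ stays
finite on bounded intervals. By (\ref{ordinary}) again, the same is true
of the $H^2$ norms of $E,B,w$, and hence of $A$. The solution is
therefore global.
\end{proof}

\section{Large Time Behavior}

We use two known facts about connections on $\mathbb{T}^3$.

(a) \textit{If $\YM(A_k)$ is bounded and $\|Z(A_k)\|\to0$, then after
gauge transformations a subsequence converges in $H^1$ to a smooth
Yang--Mills connection.} This is the Palais--Smale property. It follows
from Uhlenbeck's compactness theorem \cite{Uh}; see
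\cite[Section 7]{Ra}.

(b) \textit{For each smooth Yang--Mills connection $A_*$ there are
$\theta\in[\frac12,1)$ and $C$ such that
$|\YM(A)-\YM(A_*)|^\theta\le C\|Z(A)\|_{H^{-1}}$ for all $A$ in an $H^1$
neighborhood of $A_*$.} This is \cite[Proposition 7.2]{Ra}; see also
\cite{FM}.

They have the following global consequence.

\begin{lem}\label{loj}
Let $\Lambda>0$, and let $\cC$ be the set of values in $[0,\Lambda]$
which $\YM$ takes at smooth Yang--Mills connections. Then $\cC$ is
finite. There are $\alpha\in(1,\frac43]$ and $C$ such that
\[
\dist(\YM(A),\cC)\le C\|Z(A)\|^\alpha
\]
for every smooth $A$ with $\YM(A)\le\Lambda$.
\end{lem}

\begin{proof}
Both $\YM(A)$ and $\|Z(A)\|$ are gauge invariant, and $0\in\cC$. Take a
sequence of critical points with values in $\cC$. By (a) and (b), the
values are eventually constant along a subsequence. So $\cC$ is finite.

If the inequality fails, then for $k\ge3$ there are $A_k$ with
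$\YM(A_k)\le\Lambda$ and
\[
\Lambda\ge\dist(\YM(A_k),\cC)>k\|Z(A_k)\|^{1+1/k}.
\]
Hence $\|Z(A_k)\|\to0$. By (a) and (b), along a subsequence the distance
is at most $C\|Z(A_k)\|^{1/\theta}$. Since $1/\theta>1$, this is a
contradiction.
\end{proof}

From now on $N\ge8$, and all quantities are regarded as functions of
$\tau=t/\sigma$. We apply Theorem \ref{global} both at order $N$ and at
order $3$. Put $\cF=\cF_3$ and $Y=m\cD_3^{1/2}$. Since
$\sigma\gamma=m^2/3$,
\begin{equation}\label{Y}
\frac{d\cF}{d\tau}\le-cY^2,\qquad
m\|w\|_3+m\|E\|_2+\|Z\|_2\le CY .
\end{equation}
Take $\cC$ and $\alpha$ from Lemma \ref{loj}, with $\Lambda$ a uniform
upper bound for $\cF$. Since $\alpha>1$, the function
\[
\Phi(z)=\int_0^z\dist(\zeta,\cC)^{-1/\alpha}\,d\zeta
\]
is finite and continuous.

The connection $A$ takes part in the fast plasma oscillations. We remove
them by setting $\tilde A=A+3J/m$. By (\ref{macro}),
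\begin{equation}\label{tilde}
\partial_\tau\tilde A=-mJ-\frac m\gamma
D\cdot\langle v\otimes v\,w\rangle .
\end{equation}

\begin{lem}\label{length}
We have
\begin{equation}\label{dist}
\cE_3\le CY^{4/3},\qquad\dist(\cF,\cC)\le CY^\alpha ,
\end{equation}
and for $0\le\tau_1\le\tau_2$,
\begin{equation}\label{len}
\int_{\tau_1}^{\tau_2}Y\,d\tau
\le C\big\{\Phi(\cF(\tau_1))-\Phi(\cF(\tau_2))\big\}\le C .
\end{equation}
Moreover,
\begin{equation}\label{AH2}
\|A\|_{H^2}\le C,\qquad\|\partial_\tau\tilde A\|_{H^2}\le CY,\qquad
\|A-\tilde A\|_{H^2}\le\frac Cm\cE_3^{1/2}.
\end{equation}
All constants are independent of $m$ and $\gamma$.
\end{lem}

\begin{proof}
An integration by parts gives $\|X\|_k^2\le C\|X\|_{k-1}\|X\|_{k+1}$,
with $C$ independent of $A$. Iterating, we get
\[
\|U\|_4\le C\|U\|_2^{2/3}\|U\|_8^{1/3},\qquad
\|Z\|_3\le C\|Z\|_2^{2/3}\|Z\|_5^{1/3}.
\]
Let $y=\|U\|_2+\|Z\|_2$. By (\ref{bound}) and (\ref{Y}),
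$y\le C\min\{1,Y\}$ and $\cE_3\le Cy^{4/3}$. Lemma \ref{loj} and
(\ref{main}) then give
\[
\dist(\cF,\cC)\le C\|Z\|^\alpha+C\cE_3\le Cy^\alpha\le CY^\alpha .
\]
This is (\ref{dist}).

By (\ref{Y}), whenever $\cF\notin\cC$ we have
$Y\le-C\cF'\dist(\cF,\cC)^{-1/\alpha}$. There are only finitely many
times at which $\cF\in\cC$ and $Y>0$, because $\cF$ is nonincreasing and
$\cF'<0$ at such times. Integration gives (\ref{len}).

By (\ref{tilde}) and (\ref{Y}), $\|\partial_\tau\tilde A\|_2\le CY$. Also
$\|A-\tilde A\|_2\le Cm^{-1}\cE_3^{1/2}$. For large $m$, (\ref{ordinary})
implies $1+\|A\|_{H^1}\le2(1+\|\tilde A\|_{H^1})$, and hence
\[
\|\partial_\tau\tilde A\|_{H^1}\le CY(1+\|\tilde A\|_{H^1}).
\]
By Gronwall's lemma and (\ref{len}), $\|A\|_{H^1}\le C$. Now (\ref{AH2})
follows from (\ref{ordinary}) with $k=2$ and (\ref{len}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
By (\ref{len}) and (\ref{AH2}), $\tilde A$ converges in $H^2$ to some
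$A_\infty$. Choose $\tau_k\to\infty$ with $Y(\tau_k)\to0$. Along this
sequence $\cE_3\to0$ by (\ref{dist}), so $A(\tau_k)\to A_\infty$ in
$H^2$. It follows that $Z(A_\infty)=0$ and that $\cF$ decreases to
$\YM(A_\infty)\in\cC$.

Let $z=\cF-\YM(A_\infty)$. For large $\tau$ we have $z=\dist(\cF,\cC)$,
so $z'\le-cz^{2/\alpha}$ by (\ref{Y}) and (\ref{dist}). Thus
$z=O(\tau^{-\alpha/(2-\alpha)})$, and (\ref{len}) yields
\[
\|\tilde A-A_\infty\|_{H^2}\le Cz^{1-1/\alpha}=O(\tau^{-\beta}),
\qquad\beta=\frac{\alpha-1}{2-\alpha}.
\]
Since $A_\infty$ is a critical point,
\begin{align*}
c\,\cE_3\le z+\YM(A_\infty)-\YM(A)
&\le z+C\|A-A_\infty\|_{H^1}^2\\
&\le z+C\|\tilde A-A_\infty\|_{H^1}^2+\frac C{m^2}\cE_3 .
\end{align*}
For large $m$ this gives $\cE_3=O(\tau^{-2\beta})$. The theorem now
follows from (\ref{AH2}).
\end{proof}

\section{The Diffusive Limit}

We correct the connection once more, by setting
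$\hat A=\tilde A-E/\sigma$. Since $\sigma^{-1}\partial_\tau E=Z-mJ$,
equation (\ref{tilde}) becomes
\begin{equation}\label{hat}
\partial_\tau\hat A=-Z(A)+r,\qquad
r=-\frac m\gamma D\cdot\langle v\otimes v\,w\rangle .
\end{equation}
By (\ref{bound}), (\ref{Y}) and $\sigma^{-1}\le3/m$,
\begin{equation}\label{errors}
\|r\|\le\frac{CY}\gamma,\qquad
\|\hat A-A\|\le C\min\Big\{\frac1m,\frac Y{m^2}\Big\}.
\end{equation}

The heat flow is only degenerate parabolic, but it is stable in $L^2$
without any gauge fixing. Let $A^0,A^1\in H^2$, $a=A^1-A^0$, and
$[a\times a]_i=\epsilon_{ijk}[a_j,a_k]$. Then
\[
B^1-B^0=D_{A^0}\times a+\tfrac12[a\times a]
=D_{A^1}\times a-\tfrac12[a\times a].
\]
Consequently
\begin{equation}\label{mono}
\begin{split}
\big(Z(A^1)-Z(A^0),a\big)
&=\|B^1-B^0\|^2+\tfrac12\big(B^1+B^0,[a\times a]\big)\\
&\ge-C\big\{\|B^0\|_{L^\infty}+\|B^1\|_{L^\infty}\big\}\|a\|^2 .
\end{split}
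\end{equation}
In particular, (\ref{heat}) has at most one solution in
$C([0,\infty);H^2)$ with bounded curvature and given initial value.

\begin{proof}[Proof of Theorem \ref{limit}]
The heat flow is constructed in \cite{Ra}, but the properties we need
also follow from our estimates. Take the data $(A_0,0,0)$ and let
$m=\gamma\to\infty$. By (\ref{Y}), (\ref{len}) and (\ref{AH2}),
$\tilde A$ is bounded in $L^\infty(0,\infty;H^2)$, and
$\partial_\tau\tilde A$ is bounded in $(L^1\cap L^2)(0,\infty;H^2)$.
Along a subsequence, $\tilde A$ and $A$ converge in
$C_{loc}([0,\infty);H^1)$ to some $\bar A$ with the same bounds. The
curvatures converge in $L^2$, so $Z(A)\to Z(\bar A)$ in distributions.
By (\ref{hat}) and (\ref{errors}), $\bar A$ solves (\ref{heat}). By
(\ref{bound}), its curvature is bounded in $L^\infty$ and
$\|Z(\bar A)\|\le C$. Since $\partial_\tau\bar A\in L^1(0,\infty;H^2)$,
the limit $\bar A_\infty$ exists in $H^2$.

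Now consider any admissible data and any $m\ge\gamma\ge\gamma_0$. Put
$h=\hat A-\bar A$. By (\ref{hat}),
\begin{align*}
\frac12\frac d{d\tau}\|h\|^2
=&-\big(Z(A)-Z(\bar A),A-\bar A\big)\\
&-\big(Z(A)-Z(\bar A),\hat A-A\big)+(r,h).
\end{align*}
By (\ref{mono}) and (\ref{errors}), the three terms are at most
$C(\|h\|^2+m^{-2})$, $CYm^{-2}$ and $CY\gamma^{-1}\|h\|$ respectively.
Therefore
\[
\frac d{d\tau}\|h\|^2\le C(1+Y)\big(\|h\|^2+\gamma^{-2}\big),
\qquad\|h(0)\|\le\frac Cm .
\]
Gronwall's lemma, (\ref{len}) and (\ref{errors}) give (\ref{rate}).

It remains to prove (\ref{uniform}). Let $\ell=\YM(\bar A_\infty)$. Take
any $\varepsilon>0$ so small that $\YM\ge\ell$ on the closed $H^1$ ball
$\mathcal B$ of radius $\varepsilon$ about $\bar A_\infty$. Let
$\zeta>0$ be small. Choose $T_0$ such that for $\tau\ge T_0$,
\[
\|\bar A(\tau)-\bar A_\infty\|_{H^1}\le\frac\varepsilon4,\qquad
\YM(\bar A(\tau))\le\ell+\zeta .
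\]
By (\ref{len}), every interval of length $S$ contains a time at which
$Y\le C/S$. In view of (\ref{main}) and (\ref{dist}), there is $T_1$,
independent of $m,\gamma,E_0,w_0$, such that $\cF-\YM(A)\le\zeta$ at some
$\tau_1\in[T_0,T_1]$. Interpolating (\ref{rate}) with the $H^2$ bounds,
we see that $A-\bar A\to0$ in $C([0,T_1];H^1)$ as $\gamma\to\infty$,
uniformly in $m,E_0,w_0$. Hence for large $\gamma$,
\[
\|A(\tau_1)-\bar A_\infty\|_{H^1}\le\frac\varepsilon2,\qquad
\cF(\tau_1)\le\ell+3\zeta .
\]
For $\tau\ge\tau_1$, as long as $A$ stays in $\mathcal B$, we have
$\ell\le\YM(A)\le\cF\le\ell+3\zeta$. So (\ref{len}) and (\ref{AH2}) give
\[
\|A(\tau)-A(\tau_1)\|_{H^1}
\le C\big\{\Phi(\ell+3\zeta)-\Phi(\ell)\big\}+\frac Cm .
\]
This is at most $\varepsilon/4$ if $\zeta$ was chosen small and $\gamma$
is large. By continuity $A$ never leaves $\mathcal B$. Thus
$\|A-\bar A\|_{H^1}\le2\varepsilon$ for all $\tau\ge0$ once $\gamma$ is
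large, which proves (\ref{uniform}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{middle}]
The compactness of $A$ was shown at the beginning of the last proof, and
that argument used only $m\to\infty$. By (\ref{Y}), (\ref{ordinary}) and
(\ref{AH2}), $W=mw$ is bounded in $L^2(0,\infty;H^2)$, while $E$ and
$D\cdot E$ tend to zero in $L^2(0,\infty;L^2)$. We pass to the limit in
(\ref{scaled}) in the sense of distributions. The terms
$m^{-2}\partial_\tau W$ and $\sigma^{-1}\partial_\tau E$ vanish. The
product $[A,W]$ converges because $A$ converges strongly, and
$D\times B$ converges as before. The limit satisfies (\ref{static}).
\end{proof}

\end{document}
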